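# A residue formula for BV∞ algebras and the sharp form of the abstract Bogomolov–Tian–Todorov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braun and Lazarev proved that, in characteristic zero, the $L_\infty$ algebra of a commutative $BV_\infty$ algebra with the degeneration property is homotopy abelian. We prove a formula for this $L_\infty$ algebra that holds over any commutative ring and needs no degeneration hypothesis. It shows that degeneration to order $N$ kills the brackets of arities $2,\dots,N$, and it computes the next bracket. A version for modules gives a necessary and sufficient criterion. We determine exactly which local rings are Kuranishi rings of dg BV algebras that degenerate to order $N$, in every characteristic other than $2$. In characteristic zero we also bound the dimension of the Kuranishi space in terms of the failure of degeneration.

## 1. Introduction

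### 1.1 Setting

Let $R$ be a commutative ring. Modules are $\mathbb Z/2$-graded and the Koszul sign rule is in force. A *$BV_\infty$ algebra* is a unital commutative $R$-algebra $A$ with an odd series
$$D=D_0+hD_1+h^2D_2+\cdots\in\operatorname{End}(A)[[h]]$$
such that $D^2=0$, $D(1)=0$, and $D_j$ is a differential operator of order at most $j+1$. We write $d=D_0$. If $D_j=0$ for $j\ge2$, then $A$ is a *dg BV algebra*. The odd symmetric brackets
$$l_n(a_1,\dots,a_n)=[\dots[[D_{n-1},a_1],a_2],\dots,a_n](1)\tag{1}$$
form an $L_\infty$ structure. Our conventions over a ring are given in §2. An *isotopy* is an $L_\infty$ isomorphism whose linear part is the identity.

Let $M$ be any module with an odd square-zero series $D=d+hD_1+\cdots$. A *gauge* is an even element $\Psi\in\mathrm{id}+h\operatorname{End}(M)[[h]]$.

**Definition.** For $1\le N\le\infty$, the pair $(M,D)$ is *$N$-degenerate* if $\Psi D\Psi^{-1}\equiv d \pmod{h^N}$ for some gauge $\Psi$. For $N=\infty$ we require equality.

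Over a field, consider the $h$-adic (Bockstein) spectral sequence $(E_r,d_r)$, with $E_1=H(M,d)$. Then $N$-degeneracy means $d_1=\dots=d_{N-1}=0$, and $\infty$-degeneracy is the degeneration property of [BL]. See Lemma 1.

### 1.2 Previous results

In characteristic zero, Terilla [Te] and Katzarkov–Kontsevich–Pantev [KKP] proved that an $\infty$-degenerate dg BV algebra is homotopy abelian. The main theorem of Braun–Lazarev [BL] extends this to $BV_\infty$ algebras. The strongest related results I know are the following.

* Iacono [Ia], following Iacono–Manetti [IM], gives a sufficient condition for a dg Lie algebra in characteristic zero to be homotopy abelian. It uses a Cartan homotopy and two injectivity conditions in cohomology.
* Bandiera [Ba] characterises homotopy abelian $L_\infty$ algebras by a splitting property of their coderivation complex. See also [SW].
* Cirici–Horel [CH] treat algebras over the framed little discs operad that satisfy the full degeneration condition. The underlying Lie algebra is quasi-abelian in characteristic zero, and quasi-abelian up to arity $p-1$ in characteristic $p$.
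* Wan–Xia [WX] deduce unobstructedness of compact complex manifolds with trivial canonical bundle from the vanishing of Frölicher differentials in certain degrees. For Calabi–Yau varieties in characteristic $p$, unobstructedness is known under additional crystalline hypotheses [Sch, ESB, BT].

### 1.3 New results

**Theorem A.** *Let $A$ be a $BV_\infty$ algebra over any commutative ring. Let $\Psi$ be a gauge with $\Psi D\Psi^{-1}=d+h^N\delta_N+O(h^{N+1})$, where $N\ge1$. Then there is an isotopy from $(A,l)$ to an $L_\infty$ structure $l'$ with*
$$l'_1=d,\qquad l'_2=\dots=l'_N=0,\qquad l'_{N+1}(a_1,\dots,a_{N+1})=[\dots[\delta_N,a_1],\dots,a_{N+1}](1).$$
*If $\Psi D\Psi^{-1}=d$, then $l'_n=0$ for all $n\ge2$. The isotopy is given by a universal formula, with integer coefficients, in the product of $A$ and the coefficients of $\Psi$.*

The theorem of [BL] follows by taking a field of characteristic zero and $N=\infty$. For finite $N$ over such a field, homotopy transfer gives a minimal model with no brackets of arity at most $N$. Its bracket of arity $N+1$ is the $(N+1)$-st Koszul bracket of the operator $d_N$ on the algebra $H(A,d)$. The case $N=1$ of this statement is classical.

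Degeneration of $A$ itself is not necessary: $A=\Lambda[\theta]$ with $D=h\partial_\theta$ has $l=0$. We obtain a necessary and sufficient condition by allowing modules.

**Definition.** A *BV module* over an $L_\infty$ algebra $(V,l)$ is a module $M$ with an odd square-zero series $D=\sum h^jD_j$ and an even linear map $i:V\to\operatorname{End}(M)$ such that
$$[i_a,i_b]=0,\qquad[\dots[D_{n-1},i_{a_1}],\dots,i_{a_n}]=i_{l_n(a_1,\dots,a_n)}\quad(n\ge1).\tag{2}$$
The case $n=1$ says that $i$ is a chain map. We call $M$ *split faithful* if $i$ has a left inverse that is a chain map. Over a field, this means that $i$ and $H(i)$ are both injective.

**Theorem B.** *Let $V$ be an $L_\infty$ algebra over any commutative ring, and let $1\le N\le\infty$. The following are equivalent.*

1. *$V$ is isotopic to an $L_\infty$ structure with $l'_n=0$ for all $2\le n\le N$.*
2. *$V$ has a split faithful $N$-degenerate BV module.*

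The next two results concern the *Kuranishi ring* $\mathcal O_A$, the ring of functions on the formal space of gauge-fixed Maurer–Cartan elements (§5). Here $A$ is $\mathbb Z$-graded over a field $k$, with $\deg h=2$ and $\deg D=1$. Maurer–Cartan elements then have degree $2$.

Let $\mathfrak m$ be the maximal ideal of $k[[x]]=k[[x_1,\dots,x_e]]$ and let $p=\operatorname{char}k$. Put
$$J_N=\mathfrak m^{N+1}+(x_1^p,\dots,x_e^p).$$
The first summand is omitted if $N=\infty$, and the second if $p=0$.

**Theorem C.** *Let $p\ne2$, let $1\le N\le\infty$, and let $I\subset\mathfrak m^2$ be an ideal. Then $k[[x]]/I$ is a Kuranishi ring of some $N$-degenerate dg BV algebra if and only if $I\subset J_N$.*

For $p=0$ and $N=\infty$ this is the usual smoothness theorem. For $p>2$ it shows that full degeneration does not imply smoothness, and it lists all the singularities that occur. In particular, in characteristic $p$, being isotopic to an abelian $L_\infty$ algebra is weaker than being unobstructed.

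The characteristic $p$ theorem of [CH] concerns a different class of algebras and an $\infty$-categorical notion of triviality. Theorem A has no restriction on arity, but it does not formally contain that theorem.

**Theorem D.** *Let $A$ be any $\mathbb Z$-graded $BV_\infty$ algebra over a field of characteristic zero, with $\dim H(A,d)<\infty$. Then*
$$\dim\mathcal O_A\ \ge\ \dim H^2(A,d)-\sum_{r\ge1}\ \sum_{b=1}^{r+1}\operatorname{rank}\big(d_r:E_r^{2b}\to E_r^{2b+1-2r}\big).$$
*Equality is attained in examples whose only nonzero differential lies on any prescribed page.*

### 1.4 Sources of the method

The main tool is Theorem 3, which is proved by Birkhoff factorisation. Extracting coordinates from such a factorisation is an idea from Barannikov's semi-infinite periods [Bar] and Givental's formalism. It is related to trivialisations of the BV operator in [KMS, DSV2]. The factorisation in a convolution algebra is that of Connes–Kreimer [CK], and the gauge form of degeneration comes from [DSV1].

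BV modules are an $L_\infty$ version of the Cartan homotopies in [IM, Ia]. The implication (1)⇒(2) of Theorem B uses the Chevalley–Eilenberg example of [BL]. Testing against truncated exponentials in characteristic $p$ follows the use of divided powers in [Sch, ESB]. Theorem D is in the spirit of semiregularity bounds [Cl].

## 2. Preliminaries

### 2.1 $L_\infty$ algebras over a ring

Let $SV=\bigoplus_{n\ge0}(V^{\otimes n})_{S_n}$, with the unshuffle coproduct, and let $\mathrm{pr}:SV\to V$ be the projection. For a word $x=a_1\cdots a_n$ and $I\subset\{1,\dots,n\}$, let $x_I$ be the corresponding subword. Linear maps from $SV$ to an associative algebra have the convolution product
$$(\alpha*\beta)(x)=\sum_{I\sqcup J=\{1,\dots,n\}}\pm\,\alpha(x_I)\beta(x_J),$$
with Koszul signs. If $\alpha$ is odd, $\alpha(1)=0$, and the values of $\alpha$ commute, then $\alpha*\alpha=0$. Indeed, the terms $(I,J)$ and $(J,I)$ cancel.

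An odd map $l=(l_n):SV\to V$ with $l(1)=0$ defines a coderivation $Q=l*\mathrm{id}$ of $SV$. It is an *$L_\infty$ structure* if $l\circ Q=0$.

An even map $f=(f_n):SV\to V'$ with $f(1)=0$ defines a coalgebra map
$$\hat f(x)=\sum\pm f(x_{I_1})\cdots f(x_{I_m}),\qquad \hat f(1)=1,$$
where the sum is over unordered partitions into nonempty blocks. It is an *$L_\infty$ morphism* if $f\circ Q=l'\circ\hat f$.

These are the usual definitions, and they involve no denominators. Expanding the sums gives
$$Q^2=(l\circ Q)*\mathrm{id},\qquad \hat f\circ Q=(f\circ Q)*\hat f,\qquad Q'\circ\hat f=(l'\circ\hat f)*\hat f .$$
So the two conditions are equivalent to $Q^2=0$ and to $\hat fQ=Q'\hat f$, respectively.

Maps of the form $\hat f$ are closed under composition. If $f_1=\mathrm{id}$, then $\hat f$ has an inverse of the same form, constructed by induction on word length. Hence any $f$ with $f_1=\mathrm{id}$ is an isotopy from $l$ to the $L_\infty$ structure
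$$l'=f\circ Q\circ\hat f^{-1}.\tag{3}$$

All our constructions respect $\mathbb Z$-gradings when these are present. In that case gauges have degree $0$, $l_n$ has degree $3-2n$, and $f_n$ has degree $2-2n$.

### 2.2 Gauges over a field

The following lemma is standard; compare [DSV1].

**Lemma 1.** *Over a field, write $(M,d)=H\oplus K$ with $d|_H=0$ and $K$ contractible.*

(a) *There is a gauge with $\Psi D\Psi^{-1}=d+\delta$, where $\delta\in h\operatorname{End}(H)[[h]]$ is extended by zero on $K$.*

(b) *For finite $N$, the following are equivalent: $M$ is $N$-degenerate; $d_1=\dots=d_{N-1}=0$; the module $H(M[h]/h^N,D)$ is free over $k[h]/h^N$. These hold for all finite $N$ if and only if $M$ is $\infty$-degenerate.*

*Proof.* (a) As a complex, $\operatorname{End}(M)=\operatorname{End}(H)\oplus K'$, where $K'$ is the sum of the other three blocks and is contractible. Suppose that $D_1,\dots,D_{m-1}\in\operatorname{End}(H)$. Then
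$$[d,D_m]=-\sum_{0<j<m}D_jD_{m-j}\in\operatorname{End}(H).$$
So the $K'$-component of $D_m$ is closed, and equals $[d,\psi]$ for some even $\psi$. Conjugation by $1+h^m\psi$ removes this component and leaves the lower coefficients unchanged. The product of these gauges converges $h$-adically.

(b) A gauge is a filtered isomorphism of complexes. So $N$-degeneracy implies the other two conditions.

Conversely, take $\delta$ as in (a), and suppose that $\delta=h^j\delta_j+\cdots$ with $\delta_j\ne0$ and $j<N$. Then $d_j=\delta_j\neq0$. Choose $x\in H$ with $\delta_jx\ne0$. The class of the cocycle $h^{-j}\delta x$ is killed by $h^j$ and is not divisible by $h$. This is impossible in a free $k[h]/h^N$-module.

Thus either of the other two conditions forces $\delta\equiv0\pmod{h^N}$. If this holds for all $N$, then $\delta=0$. ∎

## 3. The residue formula

Fix data $(V,l,M,D,i)$ satisfying (2) and $D^2=0$. We do not yet assume $l\circ Q=0$. Consider the convolution algebra
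$$\mathcal E=\operatorname{Hom}\big(SV,\operatorname{End}(M)((h))\big),$$
whose product we write by juxtaposition. We view $T\in\operatorname{End}(M)((h))$ as the element sending $1$ to $T$ and all nonempty words to $0$.

Since $Q$ is a coderivation, the formula $\partial\alpha=(-1)^{|\alpha|}\alpha\circ Q$ defines an odd derivation of $\mathcal E$. It kills every such $T$.

Let $\mathcal E_+$ consist of the maps with values in $\operatorname{End}(M)[[h]]$, and $\mathcal E_-$ of those with values in $h^{-1}\operatorname{End}(M)[h^{-1}]$. Then $\mathcal E=\mathcal E_-\oplus\mathcal E_+$, and both summands are closed under products and under $\partial$. Write $\operatorname{Res}$ for the coefficient of $h^{-1}$. It vanishes on $\mathcal E_+$ and on $\mathcal E_-\mathcal E_-$.

Any $\alpha$ with $\alpha(1)=\mathrm{id}$ is invertible. Its inverse is a geometric series that is finite on each word.

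Define $E,u\in\mathcal E$ by
$$E(a_1\cdots a_n)=h^{-n}i_{a_1}\cdots i_{a_n},\qquad u(x)=h^{-1}i_{l(x)}.$$
The inverse of $E$ is obtained by replacing $h$ with $-h$. Expanding the commutators gives
$$(E^{-1}TE)(a_1\cdots a_n)=h^{-n}[\dots[T,i_{a_1}],\dots,i_{a_n}].\tag{4}$$

**Lemma 2.** *There is an odd element $B\in\mathcal E_+$ with $\partial E=DE-EB$. Moreover $i\circ l\circ Q=0$.*

*Proof.* By (2), the $n$-fold commutator of $D_j$ with operators $i_a$ vanishes for $j<n-1$, and equals $i\circ l_n$ for $j=n-1$. So (4) gives $E^{-1}DE=u+B$ with $B\in\mathcal E_+$.

The map $E$ is an algebra homomorphism and $Q=l*\mathrm{id}$, so $\partial E=uE$. Since the operators $i_a$ commute, $uE=Eu$. Hence $\partial E=Eu=DE-EB$.

Now compute $\partial^2E$ in two ways. Since $u^2=0$, we have $\partial(Eu)=E\,\partial u$. Since $D^2=0$, we have
$$\partial(DE-EB)=-D(DE-EB)-(DE-EB)B-E\,\partial B=E(B^2-\partial B).$$
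Thus $\partial u=-h^{-1}\,i\circ l\circ Q$ lies in $\mathcal E_+$, and so it is zero. ∎

**Example.** Let $A$ be a $BV_\infty$ algebra. Take $V=M=A$, and let $i_a$ be multiplication by $a$. The $n$-fold commutator of $D_{n-1}$ with multiplication operators has order zero. It is therefore multiplication by its value at $1$, so (2) holds with the brackets (1).

Since $i$ is injective, Lemma 2 shows that (1) is an $L_\infty$ structure over any ring. The map $T\mapsto T(1)$ is a chain map and a left inverse of $i$. So $A$ is a split faithful BV module over itself.

Now let $\Psi$ be **any** gauge on $M$, and put
$$\Psi D\Psi^{-1}=d+\delta,\qquad G=\Psi E\Psi^{-1}.$$
There is a unique factorisation into even elements
$$G=G_-G_+,\qquad G_-\in1+\mathcal E_-,\quad G_+\in\mathcal E_+,\quad G_\pm(1)=\mathrm{id}.$$
Indeed, on a nonempty word $x$ this equation reads
$$G_-(x)+G_+(x)=G(x)-\sum_{I,J\ne\emptyset}\pm\,G_-(x_I)G_+(x_J).\tag{5}$$
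It determines $G_-(x)$ and $G_+(x)$ recursively, as the polar and regular parts of the right side.

Define maps $SV\to\operatorname{End}(M)$ by
$$\rho=\operatorname{Res}G_-,\qquad\omega=\operatorname{Res}\big(G_-^{-1}\,\delta\,G_-\big).$$

**Theorem 3 (residue formula).** *We have $\rho(1)=0$, $\rho(a)=i_a$ for $a\in V$, and*
$$\rho(Qx)=[d,\rho(x)]+\omega(x)\qquad(x\in SV).\tag{6}$$
*If $\delta=h^N\delta_N+O(h^{N+1})$, then $\omega$ vanishes on words of length at most $N$, and*
$$\omega(a_1\cdots a_{N+1})=[\dots[\delta_N,i_{a_1}],\dots,i_{a_{N+1}}].\tag{7}$$

*Proof.* We have $G_-(1)=\mathrm{id}$, and the polar part of $G(a)=h^{-1}\Psi i_a\Psi^{-1}$ is $h^{-1}i_a$. This gives the first two claims.

Put $B'=\Psi B\Psi^{-1}\in\mathcal E_+$. Lemma 2 gives $\partial G=(d+\delta)G-GB'$. Substitute $G=G_-G_+$, and multiply by $G_-^{-1}$ on the left and by $G_+^{-1}$ on the right:
$$G_-^{-1}\partial G_-=G_-^{-1}(d+\delta)G_--G_+B'G_+^{-1}-(\partial G_+)G_+^{-1}.$$
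The last two terms lie in $\mathcal E_+$, so they have no residue. Also $G_-^{\pm1}=1\pm h^{-1}\rho+(\text{lower powers of }h)$. Therefore
$$\operatorname{Res}(G_-^{-1}\partial G_-)=\rho\circ Q,\qquad\operatorname{Res}(G_-^{-1}dG_-)=d\rho-\rho d.$$
This proves (6).

For the last claim, say that $\alpha\in\mathcal E$ has *weight $\ge m$* if it maps words of length $n$ into $h^{m-n}\operatorname{End}(M)[[h]]$ for every $n$. Weights add under products.

The elements $E^{\pm1}$ have weight $\ge0$. The elements $\Psi^{\pm1}-1$ have weight $\ge1$. So do the elements $G_+^{\pm1}-1$, because they lie in $\mathcal E_+$ and vanish on the empty word. Hence, modulo weight $\ge1$,
$$G_-=\Psi E\Psi^{-1}G_+^{-1}\equiv E,\qquad G_-^{-1}=G_+\Psi E^{-1}\Psi^{-1}\equiv E^{-1}.$$
It follows that $G_-^{-1}\delta G_--h^NE^{-1}\delta_NE$ has weight $\ge N+1$. This difference therefore has no pole on words of length at most $N+1$. Now apply (4) with $T=\delta_N$. ∎

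## 4. Proofs of Theorems A and B

**Theorem B, (2)⇒(1).** Let $\pi:\operatorname{End}(M)\to V$ be a chain map with $\pi\circ i=\mathrm{id}$. Choose a gauge with $\delta\equiv0\pmod{h^N}$ and set $f=\pi\circ\rho$. Then $f_1=\mathrm{id}$, and (6) gives
$$f\circ Q=l_1\circ f+\pi\circ\omega.\tag{8}$$
Since $f\circ\hat f^{-1}=\mathrm{pr}$, the structure (3) is
$$l'=l_1\circ\mathrm{pr}+\pi\circ\omega\circ\hat f^{-1}.$$
The map $\hat f^{-1}$ sends a word to itself plus shorter words. By Theorem 3,
$$l'_2=\dots=l'_N=0,\qquad l'_{N+1}(a_1,\dots,a_{N+1})=\pi\big([\dots[\delta_N,i_{a_1}],\dots,i_{a_{N+1}}]\big).\tag{9}$$
If $N=\infty$, then $\delta=0$ and $\omega=0$, so all the higher brackets vanish.

**Theorem B, (1)⇒(2).** Take $M=SV$, and let $i_a$ be multiplication by $a$. Let $D_{n-1}=l_n*\mathrm{id}$. This is the part of $Q$ that lowers word length by $n-1$, so $Q^2=0$ gives $D^2=0$.

Induction on $m\le n$ gives
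$$[\dots[D_{n-1},i_{a_1}],\dots,i_{a_m}](x)=\sum_{|I|=n-m}\pm\, l_n(a_1\cdots a_mx_I)\,x_J .$$
The case $m=n$ is (2). The chain map $T\mapsto\mathrm{pr}(T(1))$ is a left inverse of $i$. So $M$ is a split faithful BV module.

Let $f$ be an isotopy to $l'$ as in (1). Let $\Psi_j$ be the part of $\hat f$ that lowers word length by $j$, and put $\Psi=\sum h^j\Psi_j$. This is a gauge. The identity $\hat fQ=Q'\hat f$ gives
$$\Psi D\Psi^{-1}=\sum_n h^{n-1}\,l'_n*\mathrm{id}\equiv d\pmod{h^N}.\qquad∎$$

**Theorem A.** Apply (9) with $M=A$ and $\pi(T)=T(1)$. The isotopy is $f(x)=\rho(x)(1)$. It is computed by the recursion (5), which has integer coefficients. For instance, $f_2(a,b)=[[\Psi_1,a],b](1)$, where $\Psi_1$ is the coefficient of $h$ in $\Psi$. ∎

The application to Poisson geometry in [BL] now extends to settings with no Poincaré lemma. The gauge below is a denominator-free form of the exponential used for bivectors in [FM, DSV1].

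**Corollary 4.** *Let $\frac12\in R$, and let $Y$ be a smooth affine $R$-scheme. Let $P=\sum_{n\text{ odd}}P_n$, where $P_n$ is an $(n+1)$-vector field with $n\ge1$, and suppose $[P,P]=0$. Then the higher Koszul brackets on $\Omega^\bullet(Y/R)$, defined by $D=d+\sum h^n[i_{P_n},d]$, are isotopic to the abelian $L_\infty$ structure.*

*Proof.* Write $X=\sum h^ni_{P_n}$ as a finite sum $\sum X_j$. Here each $X_j$ is a positive power of $h$ times contraction with a decomposable even multivector. The $X_j$ commute and $X_j^2=0$. Conjugation by $1+X_j$ is therefore $1+\operatorname{ad}X_j+\frac12(\operatorname{ad}X_j)^2$.

Cartan's formula $[i_{P'},[i_{P''},d]]=\pm i_{[P',P'']}$ shows that any product of three operators $\operatorname{ad}X_j$ kills $d$. Together with $[P,P]=0$, it also gives $[X,[X,d]]=0$. So $\Psi=\prod(1+X_j)$ satisfies
$$\Psi d\Psi^{-1}=d+[X,d]+\tfrac12[X,[X,d]]=D.$$
Apply Theorem A to the gauge $\Psi^{-1}$. ∎

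## 5. Constraints on Kuranishi rings

Let $A$ be a $\mathbb Z$-graded $BV_\infty$ algebra over a field $k$, with $e=\dim H^2(A,d)<\infty$. We assume that $p=0$, or that $p>2$ and $A$ is a dg BV algebra. Put
$$\operatorname{MC}(\xi)=\sum_{n\ge1}\frac1{n!}\,l_n(\xi,\dots,\xi).$$
In the dg BV case this means $d\xi+\frac12l_2(\xi,\xi)$.

Choose a complement $W$ of $dA^1$ in $A^2$. For a local Artin $k$-algebra $C$ with residue field $k$, set
$$\operatorname{Kur}(C)=\{\xi\in W\otimes\mathfrak m_C:\operatorname{MC}(\xi)=0\}.$$

Write $W=H^2\oplus W'$ with $H^2=W\cap\ker d$. Choose a basis $b_1,\dots,b_e$ of $H^2$, with dual coordinates $x_i$, and choose a complement of $dA^2$ in $A^3$. The map $d:W'\to dA^2$ is bijective. So the $dA^2$-component of the equation determines the $W'$-component of $\xi$ as a power series in $x$.

The remaining components of the equation become power series generating an ideal $I_A\subset\mathfrak m^2$. Thus $\operatorname{Kur}$ is pro-represented by the *Kuranishi ring* $\mathcal O_A=k[[x]]/I_A$. In characteristic zero this is the usual hull of the deformation functor. Our results hold for every choice of $W$.

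**Lemma 5.** *Let $f$ be an isotopy from $(A,l)$ to $(A,l')$. There are maps $v,g:S(H^2)\to A^2$, vanishing on $1$, such that:*

* *$v_1=g_1$ is the inclusion;*
* *$v$ takes values in $\ker d$, and $g$ takes values in $W$;*
* *$\hat f\hat g=\hat v$.*

*Proof.* Given $v$, define $g$ by $\hat g=\hat f^{-1}\hat v$. Then $g_n$ is $v_n$ plus an expression in $v_1,\dots,v_{n-1}$. For $n\ge2$, choose $v_n$ with values in $dA^1$ so as to cancel the $dA^1$-component of that expression. ∎

### 5.1 Theorem C: necessity

Let $A$ be $N$-degenerate. Take $f$ from Theorem A, and $v,g$ from Lemma 5. The coderivation $Q'$ kills every product of at most $N$ cocycles. So
$$l\circ\hat g=\mathrm{pr}\circ\hat f^{-1}\circ Q'\circ\hat v$$
vanishes on words of length at most $N$.

Fix a finite $n$ with $1\le n\le N$, and let $C=k[[x]]/J_n$. Define
$$\gamma=\sum_\alpha\frac{b^\alpha\otimes x^\alpha}{\alpha!}\in S(H^2)\otimes C,$$
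summing over the multi-indices with $x^\alpha\notin J_n$. For these, $|\alpha|\le n$ and $\alpha!$ is invertible.

By the binomial formula, the coproduct of $\gamma$ is $\gamma\otimes_C\gamma$. Put $\xi=g(\gamma)\in W\otimes\mathfrak m_C$. Since $\gamma$ is group-like, $j!$ times the length $j$ component of $\hat g(\gamma)$ equals $\xi^j$. Hence
$$\operatorname{MC}(\xi)=l(\hat g(\gamma))=0.$$
In characteristic $p$, only $j=1,2$ are used here.

We have $\xi\equiv\sum b_ix_i$ modulo $\mathfrak m_C^2$. So the classifying map $\mathcal O_A\to C$ lifts to an automorphism $\varphi$ of $k[[x]]$ with $\varphi(I_A)\subset J_n$.

The ideal $J_n$ is invariant under automorphisms, since $(x_1^p,\dots,x_e^p)$ contains the $p$-th power of every element of $\mathfrak m$. Thus $I_A\subset J_n$ for all finite $n\le N$, which gives $I_A\subset J_N$. Any other presentation of $\mathcal O_A$ with ideal in $\mathfrak m^2$ differs from this one by an automorphism of $k[[x]]$. ∎

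### 5.2 Proof of Theorem D

**Step 1: a normal form for $\delta$.** Start with the gauge of Lemma 1(a). Since $H$ is finite-dimensional and graded, $\delta$ is polynomial in $h$. Its kernel is a graded direct summand of $H[h]$ that contains its image.

Apply the graded Smith normal form to the map from a complement of this kernel into the kernel. It splits $(H[h],\delta)$ into copies of $k[h]$ with zero differential and complexes $k[h]\xrightarrow{h^r}k[h]$ with $r\ge1$. The map sending the resulting basis to its reduction modulo $h$, extended by the identity on $K$, is a gauge.

We may therefore choose $\Psi$ so that
$$\delta=\sum_j h^{r_j}\,w_j\lambda_j .$$
Here the $w_j\in H$ are homogeneous and linearly independent. Each functional $\lambda_j:A\to k$ vanishes on $K$ and is supported in a single degree $q_j$. The number of $j$ with $(r_j,q_j)=(r,q)$ is the rank of $d_r$ on $E_r^q$.

Since $D(1)=0$, we have $(d+\delta)\Psi(1)=0$. Taking the $H$-component gives $\lambda_j(\Psi(1))=0$ for each $j$. Setting $h=0$ gives $\lambda_j(1)=0$.

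**Step 2: a family of elements.** Take the isotopy $f(x)=\rho(x)(1)$ for this gauge, and $v,g$ from Lemma 5. We work over $k[[x]]/\mathfrak m^n$, compatibly for all $n$.

Put $\gamma=\exp(\sum b_ix_i)$ and $\xi=g(\gamma)$. Then $\hat g(\gamma)=\exp\xi$, where exponentials are taken in the symmetric algebra. Hence $f(\exp\xi)=v(\gamma)$ is $d$-closed. Also $Q(\exp\xi)=\operatorname{MC}(\xi)\exp\xi$.

Evaluation at the group-like element $\exp\xi$ is multiplicative on $\mathcal E$. Writing $Z=G_-(\exp\xi)$, equation (8) becomes
$$f\big(\operatorname{MC}(\xi)\exp\xi\big)=\operatorname{Res}\big(Z^{-1}\delta Z\big)(1).\tag{10}$$

**Step 3: counting equations.** Write $Z(1)=1+\sum_{b\ge1}h^{-b}s_b$. Each $s_b$ is a power series in $x$ with coefficients in $A^{2b}$ and no constant term. Put $\phi_{j,b}=\lambda_j(s_b)\in\mathfrak m$. Since $\lambda_j(1)=0$,
$$\delta Z(1)=\sum_j\sum_{b\ge1}h^{r_j-b}\,\phi_{j,b}\,w_j .$$
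The operator $Z^{-1}$ involves no positive powers of $h$. So only terms with $b\le r_j+1$ contribute to the residue in (10).

Let $I'$ be the ideal generated by the $\phi_{j,b}$ with $1\le b\le r_j+1$. The right side of (10) vanishes modulo $I'$. The map $y\mapsto f(y\exp\xi)$ is linear over the coefficient ring and is the identity modulo $\mathfrak m$, so it is invertible. Hence $\operatorname{MC}(\xi)=0$ modulo $I'+\mathfrak m^n$ for every $n$.

The element $\xi$ has coefficients in $W$ and linear term $\sum b_ix_i$. It therefore defines a surjection $\mathcal O_A\to k[[x]]/I'$.

Finally, $\phi_{j,b}=0$ unless $q_j=2b$. So the number of nonzero generators of $I'$ is at most the double sum in Theorem D. Krull's height theorem gives the inequality.

**Step 4: equality.** Fix $N\ge1$ and $1\le c\le e$. Let
$$A=k[t_1,\dots,t_e]/(t_1,\dots,t_e)^{N+2}\ \oplus\ kw_1\oplus\dots\oplus kw_c,$$
with $\deg t_i=2$, $\deg w_j=3$, and $t_iw_j=w_iw_j=0$. Let $D=h^ND_N$, where $D_N(t_j^{N+1})=w_j$ for $j\le c$, and $D_N$ kills all other monomials and all the $w_j$.

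For $a_1,\dots,a_n$ in the augmentation ideal, the iterated commutator of $D_N$ with them is $D_N\circ(a_1\cdots a_n)$. This vanishes for $n=N+2$, so $A$ is a $BV_\infty$ algebra.

Its Kuranishi ring is $k[[x]]/(x_1^{N+1},\dots,x_c^{N+1})$, which has dimension $e-c$. Its only nonzero differential is $d_N:E_N^{2N+2}\to E_N^3$, which has rank $c$. ∎

This example is $N$-degenerate and has $d=0$ and $l_{N+1}\ne0$. So the vanishing range in Theorem A cannot be enlarged.

## 6. Theorem C: sufficiency

Let $I\subset J_N$ be generated by the series $\kappa_j=\sum_\alpha c_{j\alpha}x^\alpha$, for $1\le j\le s$. Since $J_N$ is a monomial ideal,
$$c_{j\alpha}\ne0\quad\Longrightarrow\quad|\alpha|\ge N+1,\ \text{ or }\ p>0\text{ and some }\alpha_i\ge p.\tag{11}$$
In particular, $c_{j\alpha}\neq0$ implies $|\alpha|\ge2$.

**The algebra.** Let $A$ be the free graded commutative algebra on the following generators:

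* $t_\alpha$ of degree $2$, for $\alpha\in\mathbb N^e$ with $|\alpha|\ge1$;
* $\theta_\alpha$ of degree $3$, for $|\alpha|\ge2$;
* $\eta_1,\dots,\eta_s$ of degree $3$.

Write $\partial_\alpha=\partial/\partial t_\alpha$. For each $\alpha$ with $|\alpha|\ge2$, choose a decomposition $\alpha=\alpha'+\alpha''$ in $\mathbb N^e$ with $|\alpha'|=1$. Put $\bar\theta_\alpha=\theta_\alpha+\sum_jc_{j\alpha}\eta_j$, and define
$$d=\sum_{|\alpha|\ge2}\bar\theta_\alpha\partial_\alpha,\qquad D=d-h\sum_{|\alpha|\ge2}\theta_\alpha\partial_{\alpha'}\partial_{\alpha''}.$$
These sums are finite on each element of $A$. The derivatives commute and the odd generators anticommute, so $D^2=0$. Thus $A$ is a dg BV algebra.

**Its Kuranishi ring.** We have $A^1=0$, so $W=A^2$. For $\xi=\sum y_\alpha t_\alpha$,
$$\operatorname{MC}(\xi)=\sum_{|\alpha|\ge2}\theta_\alpha\,(y_\alpha-y_{\alpha'}y_{\alpha''})+\sum_j\eta_j\sum_\alpha c_{j\alpha}y_\alpha .$$
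Let $\epsilon_1,\dots,\epsilon_e$ be the unit multi-indices and put $x_i=y_{\epsilon_i}$. The first group of equations says that $y_\alpha=x^\alpha$. Over an Artin ring only finitely many of these monomials are nonzero. The second group then says that $\kappa_j(x)=0$. Hence $\mathcal O_A=k[[x]]/I$.

**It is $N$-degenerate.** Put
$$z_\alpha=h^{|\alpha|-1}\prod_i\partial_{\epsilon_i}^{\alpha_i},\qquad U_\alpha=\partial_\alpha-z_\alpha .$$
Then $U_\alpha=0$ for $|\alpha|=1$. For $|\alpha|\ge2$ we have
$$\partial_\alpha-h\partial_{\alpha'}\partial_{\alpha''}=U_\alpha-h\partial_{\alpha'}U_{\alpha''}.$$

In characteristic $p$, the operator $\partial_{\epsilon_i}^{\,p}$ is zero on polynomials. So (11) gives $\sum_\alpha c_{j\alpha}z_\alpha\equiv0\pmod{h^N}$, with equality if $N=\infty$. Therefore
$$D\equiv\sum_{|\alpha|\ge2}\Theta_\alpha U_\alpha\pmod{h^N},\qquad\text{where}\quad\Theta_\alpha=\bar\theta_\alpha-h\sum_{\beta:\ \beta''=\alpha}\theta_\beta\partial_{\beta'}.\tag{12}$$
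The sum defining $\Theta_\alpha$ has at most $e$ terms. We conjugate the right side of (12) to $d$ in two steps.

First, let
$$\Phi_1=\prod_{|\alpha|\ge2}\ \sum_{m\ge0}t_\alpha^m\,\frac{z_\alpha^m}{m!}.$$
Each $z_\alpha^m/m!$ preserves polynomials with integer coefficients, because $\partial_{\epsilon_i}^m/m!$ does. So $\Phi_1$ is defined over $\mathbb Z$, and hence over $k$. The product converges $h$-adically and is a gauge of degree zero.

The operator $\Phi_1$ commutes with the $\partial_{\epsilon_i}$ and with the odd generators. It therefore commutes with every $z_\alpha$ and every $\Theta_\alpha$. For $|\alpha|\ge2$ we have $\partial_\alpha\Phi_1=\Phi_1(\partial_\alpha+z_\alpha)$. This identity is clear over $\mathbb Q$, so it holds over $\mathbb Z$ and over $k$. Thus
$$U_\alpha\Phi_1=\Phi_1\partial_\alpha\qquad(|\alpha|\ge2).$$

Second, $A$ is the exterior algebra over $k[t_\alpha]$ on the $\bar\theta_\alpha$ and the $\eta_j$. The operators $\Theta_\alpha$ anticommute with one another and square to zero. So we can define
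$$\Phi_2(\bar\theta_{\alpha_1}\cdots\bar\theta_{\alpha_m}\,q)=\Theta_{\alpha_1}\cdots\Theta_{\alpha_m}(q),$$
for $q$ in the subalgebra generated by the $t_\alpha$ and the $\eta_j$. This is a gauge of degree zero. It commutes with every $\partial_\alpha$ and satisfies $\Theta_\alpha\Phi_2=\Phi_2\bar\theta_\alpha$.

Combining the two steps,
$$\Big(\sum\Theta_\alpha U_\alpha\Big)\Phi_1\Phi_2=\Phi_1\Big(\sum\Theta_\alpha\partial_\alpha\Big)\Phi_2=\Phi_1\Phi_2\,d .$$
By (12), the gauge $\Psi=(\Phi_1\Phi_2)^{-1}$ satisfies $\Psi D\Psi^{-1}\equiv d\pmod{h^N}$. So $A$ is $N$-degenerate. This completes the proof of Theorem C. ∎

For example, in every odd characteristic $p$ there is a dg BV algebra with the full degeneration property whose Kuranishi ring is $k[x]/(x^p)$.
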